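# An elementary proof of the Friedman–Park theorem on unitary equivalence of normal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman and Park proved that one twisted cohomology class decides whether two multiplicity-free normal matrices with the same characteristic polynomial, over a space of CW homotopy type, are unitarily equivalent. We give a short proof that uses no obstruction theory, classification of bundles, or sheaf cohomology. On the covering space of eigenvalues, the class is represented by an ordinary cocycle of winding numbers. When the class vanishes, one averaging formula produces the unitary.

## 1. Introduction

Let $X$ be a topological space and let $A,B\colon X\to M_n(\mathbb C)$ be continuous. We assume throughout that, for every $x$, the matrices $A(x)$ and $B(x)$ are normal and have the same $n$ distinct eigenvalues. Put
$$F_x=\{U\in U(n): UA(x)U^*=B(x)\}.$$
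We call $A$ and $B$ *unitarily equivalent* if one can choose $U(x)\in F_x$ continuously in $x$.

Each $F_x$ is an $n$-torus. The groups $\pi_1(F_x)\cong\mathbb Z^n$ form a local system $\Pi_{A,B}$, in which a loop is transported along a path $\gamma$ by deforming it through loops in the tori $F_{\gamma(t)}$. Cohomology is singular cohomology.

**Theorem** (Friedman–Park [4]). *Suppose that $X$ is homotopy equivalent to a CW complex. There is a class $\theta(A,B)\in H^2(X;\Pi_{A,B})$, uniquely determined by $A$ and $B$, such that $A$ and $B$ are unitarily equivalent if and only if $\theta(A,B)=0$.*

As in [4], uniqueness means that the class is independent of all choices in its construction. Section 2 contains the whole proof. Section 3 checks that our class equals the one constructed in [4].

### Previous work

Grove and Pedersen [7, Theorem 1.4] proved that multiplicity-free normal matrices over a 2-connected compact CW complex are diagonalizable. Friedman and Park proved the theorem above for CW complexes [4, Theorem 3.2]. They extended it to locally compact Hausdorff spaces of pointed CW homotopy type [4, Proposition 4.7].

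When the eigenvalues can be labelled globally, the class is a list of first Chern classes [4, Proposition 7.1]. That case is developed in [5] and, in dimension four, in [11, Theorem 8.1]. Zhu [12] adapted the bundle construction of [4] to compact operators.

To my knowledge, the original argument is the only published proof that allows the eigenvalues to be permuted around loops. It constructs a metric space of matched systems of projections and a torus bundle over it. It then proves that this bundle is locally trivial, hence a fibration, and applies obstruction theory with local coefficients. Cellular approximation is used to define the class on spaces that are not CW complexes.

### What is new

The contribution is the proof. It dispenses with the auxiliary metric space, the universal torus bundle, and the induction over skeleta. It also does not quote the classification of line bundles by $c_1$, which would contain the topological difficulty. That difficulty is resolved directly in Step 4.

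Beyond linear algebra and point-set topology, the proof uses three textbook facts.

- **(F1)** Covering maps have the homotopy lifting property for all spaces. A map from a simplex has a unique lift with a prescribed value at one vertex [8, Propositions 1.30, 1.33, 1.34]. In particular, a continuous circle-valued function on a simplex has a continuous logarithm.
- **(F2)** If $V$ is simply connected, then $H^1(V;\mathbb R)=0$.
- **(F3)** A CW complex is Hausdorff, has a basis of contractible open sets [8, Propositions A.3, A.4], and is paracompact [10].

No compactness, local compactness, connectedness or basepoint hypothesis is needed. The proof also applies to some spaces that are not of CW homotopy type (Section 4).

The underlying ideas are classical. The covering space of roots appears in Gorin–Lin [6], and the use of eigenlines over it comes from the theory of spectral curves [1]. Equation (2) below is Shapiro's lemma. The function $w$ in Step 3 is a singular analogue of the global angular form [2]. Averaging logarithms is the device behind the exponential-sequence treatment of line bundles [3], and transport by products of nearby projections is a discrete form of Kato's adiabatic transport [9].

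## 2. The proof

Write $\chi(t)=e^{2\pi i t}$. Steps 1–3 are valid for every space $X$.

### Step 1. Pass to the space of eigenvalues

Let
$$Y=\{(x,\lambda)\in X\times\mathbb C:\lambda\text{ is an eigenvalue of }A(x)\},\qquad p(x,\lambda)=x.$$
Simple roots of a polynomial are locally continuous functions of its coefficients, so $p\colon Y\to X$ is an $n$-sheeted covering.

For $y=(x,\lambda)$, let $P(y)$ and $Q(y)$ be the orthogonal projections onto the $\lambda$-eigenlines of $A(x)$ and $B(x)$. They are continuous in $y$, because
$$P(y)=\prod_{\nu\ne\lambda}\frac{A(x)-\nu I}{\lambda-\nu},$$
where $\nu$ runs over the other eigenvalues, and likewise for $Q$.

Give $M_n(\mathbb C)$ the Hilbert–Schmidt inner product. Then
$$R_y(T)=Q(y)\,T\,P(y)$$
defines a rank-one orthogonal projection $R_y$ on $M_n(\mathbb C)$, continuous in $y$. Let $S_y$ be the unit circle in its range. The elements of $S_y$ are the linear isometries from the $\lambda$-eigenline of $A(x)$ onto that of $B(x)$, extended by zero on the orthogonal complement.

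An element of $F_x$ amounts to one such isometry for each eigenvalue:
$$F_x\cong\prod_{p(y)=x}S_y,\qquad U\mapsto \bigl(UP(y)\bigr)_y,\qquad\text{with inverse }(T_y)_y\mapsto\sum_yT_y. \tag{1}$$

A *frame along* a continuous map $f\colon Z\to Y$ is a continuous map $s\colon Z\to M_n(\mathbb C)$ with $s(z)\in S_{f(z)}$ for all $z$. A *frame on* a subset of $Y$ is a frame along its inclusion. Two frames along the same map differ by a continuous circle-valued factor. Both formulas in (1) preserve continuity, so

> $A$ and $B$ are unitarily equivalent if and only if there is a frame on $Y$.

By (1), an element of $\pi_1(F_x)$ is a list of winding numbers, one for each $y\in p^{-1}(x)$. Transport along a path keeps the winding number constant along each lift of the path to $Y$. Thus $\Pi_{A,B}$ is the system $x\mapsto\mathbb Z^{p^{-1}(x)}$, with transport given by path lifting.

A cochain with these coefficients assigns to a singular simplex one integer for each point above its first vertex. By (F1), this is one integer for each lift of the simplex, that is, an ordinary integer cochain on $Y$. The coboundaries agree, since the faces of a lift are lifts of the faces. Hence
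$$H^2(X;\Pi_{A,B})=H^2(Y;\mathbb Z). \tag{2}$$

### Step 2. Move frames through homotopies

**Lemma.** *Let $Z$ be any space and let $f_t\colon Z\to Y$, $0\le t\le1$, be a homotopy. If there is a frame along $f_0$, then there is one along $f_1$.*

*Proof.* Put $R(z,t)=R_{f_t(z)}$ and
$$\varepsilon(z)=\tfrac12\min_{t,t'\in[0,1]}\Bigl(|t-t'|+\|R(z,t)R(z,t')\|\Bigr).$$
The expression being minimized is jointly continuous and positive, and the square is compact. So $\varepsilon$ is continuous and positive. By its definition, $R(z,t)R(z,t')\neq0$ whenever $|t-t'|\le\varepsilon(z)$.

Let $s$ be a frame along $f_0$. Put $t_k=\min(1,k\varepsilon(z))$ and
$$v_k(z)=R(z,t_k)\cdots R(z,t_1)\,s(z).$$
Each $v_k$ is continuous. By induction, $v_k(z)$ is a nonzero vector spanning the range of $R(z,t_k)$. On the open set $\{k\varepsilon>1\}$ we have $t_k=1$ and $v_k=v_{k+1}=\cdots$. These sets cover $Z$, so the eventual value $v$ is continuous, and $v/\|v\|$ is a frame along $f_1$. ∎

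Constant maps have frames, so there is a frame along every singular simplex of $Y$.

### Step 3. Define the class

Choose a reference point $r(y)\in S_y$ for every $y\in Y$, with no continuity requirement. For every path $\gamma$ in $Y$, choose a frame $r_\gamma$ along $\gamma$ that starts at $r(\gamma(0))$ and ends at $r(\gamma(1))$. To obtain one, multiply any frame along $\gamma$ by $\chi(\alpha+\beta t)$ for suitable $\alpha,\beta\in\mathbb R$.

For any frame $s$ along $\gamma$, write $r_\gamma=\chi(\varphi)s$ with $\varphi\colon[0,1]\to\mathbb R$ continuous, and set
$$w(\gamma,s)=\varphi(1)-\varphi(0).$$
This does not depend on the choice of $\varphi$. For continuous real $\psi$ and for $a\in\mathbb R$, the definition gives
$$w(\gamma,\chi(\psi)s)=w(\gamma,s)-\bigl(\psi(1)-\psi(0)\bigr), \tag{3}$$
$$r(\gamma(0))=\chi(a)\,s(0)\quad\Longrightarrow\quad r(\gamma(1))=\chi\bigl(a+w(\gamma,s)\bigr)\,s(1). \tag{4}$$

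Let $\sigma\colon\Delta^2\to Y$ be a singular triangle with edges $\sigma_{01},\sigma_{12},\sigma_{02}$. Choose a frame $s$ along $\sigma$, with restrictions $s_{ij}$ to the edges, and put
$$c(\sigma)=w(\sigma_{01},s_{01})+w(\sigma_{12},s_{12})-w(\sigma_{02},s_{02}). \tag{5}$$
The three reference frames on the edges fit together around $\partial\Delta^2$, and $c(\sigma)$ is their winding number relative to $s$. In particular it is an integer. Any other frame along $\sigma$ is $\chi(\psi)s$ with $\psi$ continuous on $\Delta^2$, so (3) shows that $c(\sigma)$ is independent of $s$.

The cochain $c$ is a cocycle. Indeed, given a singular 3-simplex, choose one frame along it and use that frame on all four faces. Each edge then contributes twice to $\delta c$, with opposite signs. Using (2), define
$$\theta(A,B)=[c].$$

*Independence of choices.* Let $r'(y)=\chi(k(y))r(y)$ and $r'_\gamma=\chi(\varphi_\gamma)r_\gamma$ be other choices. Here $k$ is a real 0-cochain and each $\varphi_\gamma$ is continuous. The endpoint conditions show that
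$$b(\gamma)=\varphi_\gamma(1)-\varphi_\gamma(0)-\delta k(\gamma)$$
is an integer. We have $w'(\gamma,s)=w(\gamma,s)+b(\gamma)+\delta k(\gamma)$, so $c'=c+\delta b$.

Every integer 1-cochain $b$ arises in this way: keep the points $r(y)$ and replace $r_\gamma(t)$ by $\chi(b(\gamma)t)\,r_\gamma(t)$. Therefore

> $\theta(A,B)=0$ if and only if the choices can be made so that $c=0$.

*Naturality.* A map $g\colon X'\to X$ induces the map $\tilde g(x',\lambda)=(g(x'),\lambda)$ of eigenvalue spaces. The pulled-back choices $r(\tilde g(y))$ and $r_{\tilde g\circ\gamma}$ give the cocycle $\tilde g^*c$. Thus $\theta(A\circ g,B\circ g)=g^*\theta(A,B)$.

*Necessity.* If $A$ and $B$ are unitarily equivalent, use a single frame on $Y$ for all the choices, including $s$ in (5). Then $c=0$.

### Step 4. Construct the unitary

Suppose that $\theta(A,B)=0$, and make the choices so that $c=0$. In this step assume:

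$(*)$ $X$ is paracompact Hausdorff and has a basis of simply connected open sets.

Every CW complex satisfies $(*)$, by (F3).

Frames exist locally: for $v\in S_{y_0}$, the formula $R_yv/\|R_yv\|$ gives one near $y_0$. Cover $X$ by evenly covered, simply connected open sets, so small that every sheet above them carries a frame. Call these sheets $V_j$ and their frames $s_j$. Pull back a partition of unity subordinate to this cover of $X$, and split each function among the sheets. This gives a locally finite partition of unity $(\rho_j)$ on $Y$ with $\operatorname{supp}\rho_j\subset V_j$.

Since $c=0$, equation (5) says that $\gamma\mapsto w(\gamma,s_j\circ\gamma)$ is a real 1-cocycle on $V_j$. By (F2), there is a function $a_j\colon V_j\to\mathbb R$ with
$$w(\gamma,s_j\circ\gamma)=a_j(\gamma(1))-a_j(\gamma(0)) \tag{6}$$
for every path $\gamma$ in $V_j$. Add a constant to $a_j$ so that
$$r=\chi(a_j)\,s_j \tag{7}$$
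holds at one point. By (4), (6) and path connectedness, (7) then holds throughout $V_j$.

The functions $a_j$ need not be continuous, but *their differences are*. Any point of $V_j\cap V_k$ has a path-connected open neighbourhood $N\subset V_j\cap V_k$ on which $s_j=\chi(\psi)s_k$ with $\psi$ continuous. By (3) and (6), the function $a_j-a_k+\psi$ has equal values at the two ends of every path in $N$. It is therefore constant on $N$.

Now define
$$\boxed{\,s=\chi\Bigl(-\sum_j\rho_ja_j\Bigr)\,r\,}$$
where $\rho_ja_j$ is extended by zero outside $V_j$. On $V_k$, equation (7) and $\sum_j\rho_j=1$ give
$$s=\chi\Bigl(\sum_j\rho_j\,(a_k-a_j)\Bigr)\,s_k.$$
This sum is locally finite. Its $j$th term is continuous on $V_k$, being continuous on $V_j\cap V_k$ and zero off $\operatorname{supp}\rho_j$. So $s$ is a frame on $Y$, and
$$U(x)=\sum_{p(y)=x}s(y)$$
is a continuous unitary with $UAU^*=B$.

### Step 5. Spaces of CW homotopy type

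Let $K$ satisfy $(*)$, and let $g\colon K\to X$ and $h\colon X\to K$ be maps with $gh\simeq\mathrm{id}_X$. Such data exist whenever $X$ is homotopy equivalent to a CW complex.

Suppose that $\theta(A,B)=0$. By naturality and Step 4, there is a continuous $U$ on $K$ with $U(z)\in F_{g(z)}$. By (F1), the homotopy $p\simeq ghp$ lifts to a homotopy from $\mathrm{id}_Y$ to a map $f\colon Y\to Y$ with $pf=ghp$. Then
$$y\longmapsto U(hp(y))\,P(f(y))$$
is a frame along $f$. The Lemma, applied to the reversed homotopy, gives a frame on $Y$. Hence $A$ and $B$ are unitarily equivalent, and the theorem is proved. ∎

## 3. The class is that of Friedman and Park

This comparison is not needed for the proof above.

Let $X$ be a CW complex. Friedman and Park choose a continuous $u(x)\in F_x$ over the 1-skeleton $X^1$. For a 2-cell with characteristic map $\sigma\colon\Delta^2\to X$, they trivialize the family of tori over $\Delta^2$. Their cellular cocycle assigns to the cell the class of the loop $u\circ\sigma|_{\partial\Delta^2}$ in the fundamental group of the fibre [4, §6.1].

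By (1), frames along the $n$ lifts of $\sigma$ provide such a trivialization. The $n$ coordinates of the loop are then the winding numbers of $y\mapsto u(p(y))P(y)$ relative to these frames.

In Step 3, use $u(p(y))P(y)$ for the reference choices at all points and paths in $p^{-1}(X^1)$. Regard $c$ as a cochain on $X$, as in Step 1. Then $c$ vanishes on simplices in $X^1$, and its value on each characteristic map is exactly the list of winding numbers just described. So $c|_{X^2}$ represents their cocycle in the cellular cochain group $H^2(X^2,X^1;\Pi_{A,B})$.

The two cohomology classes therefore agree on $X^2$. Restriction to $X^2$ is injective on $H^2$, so they agree on $X$.

For other spaces, [4] defines the class by pullback along a homotopy equivalence with a CW complex. Naturality gives agreement there too.

## 4. Further consequences

**Monodromy.** Step 1 shows that $\Pi_{A,B}$ is the permutation system of the eigenvalues, and so depends only on the characteristic polynomial. This is [4, Proposition 5.1].

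**Additivity and counting.** Let $C$ be a third normal matrix with the same characteristic polynomial. The matrix product of a frame for $(B,C)$ and a frame for $(A,B)$ is a frame for $(A,C)$. Use such products for all the choices in Step 3. Winding numbers add, so
$$\theta(A,C)=\theta(A,B)+\theta(B,C)\quad\text{in }H^2(Y;\mathbb Z).$$
Under the hypothesis of the theorem, $B\mapsto\theta(A,B)$ therefore embeds the set of unitary equivalence classes with this characteristic polynomial in $H^2(Y;\mathbb Z)$. This recovers the additivity relation and the counting bound of [4, §6].

**More general spaces.** Step 5 proves the theorem for every space homotopy dominated by a space satisfying $(*)$. This class is strictly larger than the class of CW homotopy types.

For example, a countably infinite product of 2-spheres satisfies $(*)$. It retracts onto $(S^2)^m$ for every $m$, so its second homology group is not finitely generated. A compact space of CW homotopy type is dominated by a finite complex, so this product is not of CW homotopy type.
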